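\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{alphatheorem}{Theorem}
\renewcommand{\thealphatheorem}{\Alph{alphatheorem}}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exm}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\MCM}{{\rm MCM}^L(R)}
\newcommand{\md}{{\rm mod}^L\mbox{-}R}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Kos}{Kos}

\begin{document}
\title[Frobenius quotients and simplicial trees]{Frobenius quotients, simplicial trees and weighted projective lines}
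\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct an explicit Frobenius quotient from the category of vector bundles on a weighted projective line with any number of weights to a category of flags of invariant subspaces, and prove that its kernel cannot be enlarged. More generally, every simplicial spanning tree yields such a maximal quotient on a Geigle-Lenzing projective space. We determine all Frobenius quotients whose kernel is stable under the shift by the canonical element.
\end{abstract}
\maketitle

\section{Introduction}

The vector bundles on a weighted projective line $\X$ \cite{GL} form a Frobenius category ${\rm vect}\mbox{-}\X$, whose indecomposable projective objects are the line bundles. For weight type $(2,3,r)$, Kussin, Lenzing and Meltzer \cite{KLM2} found that factoring out suitable line bundles produces the category of graded invariant subspaces of nilpotent operators studied in \cite{RS}.

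Chen, Dong and Ruan \cite{CDR} call such a functor a \emph{Frobenius quotient}. Confirming an announcement in \cite{KLM1}, they construct one for every weight triple $(p,q,r)$. Its target $\mathcal{S}^{\Z}_{p-1,q-1}(r)$ consists of grids of monomorphisms between graded $\K[z]/(z^r)$-modules. More recently, Weng \cite{Weng} showed that the analogous line bundles can be factored out of $2$-cluster tilting subcategories on Geigle-Lenzing projective planes with four weights. In all these works the coordinate algebra is a hypersurface, and the set of line bundles is prescribed in advance.

Our goal is to remove the restriction on the number of weights and on the dimension, and to decide which sets of line bundles can be factored out.

Let $\X$ have weights $p_1,\dots,p_n$ with $n\geq 3$, attached to the zeros of linear forms $\ell_1,\dots,\ell_n$ in two variables. Its coordinate algebra has generators $x_i$ with $x_i^{p_i}=\ell_i$. The subalgebra $S=\K[\ell_1,x_n]$ is a polynomial algebra which contains every $\ell_i$. We grade it by $\deg x_n=1$ and $\deg \ell_i=p_n$. Denote by ${\rm Fl}(\X)$ the category of finite-dimensional graded $S$-modules $V$ with $n-1$ flags of graded submodules
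$$\ell_iV\subseteq V_i^0\subseteq V_i^1\subseteq\cdots\subseteq V_i^{p_i-1}=V,\qquad 1\leq i\leq n-1,$$
such that any $n-2$ of the submodules $V_i^0$ intersect in zero. A conflation is a sequence which is short exact on every intersection $\bigcap_iV_i^{a_i}$. The following result combines Theorems~\ref{thm:flag} and~\ref{thm:bound} with Proposition~\ref{prop:three}.

\begin{alphatheorem}\label{thm:A}
There is an explicit Frobenius quotient ${\rm vect}\mbox{-}\X\rightarrow{\rm Fl}(\X)$ with essential kernel
$${\rm add}\,\{\mathcal{O}(j\vec x_i+k\vec x_n)\mid 1\leq i\leq n-1,\ 0\leq j\leq p_i-1,\ k\in\Z\}.$$
It is optimal in the following senses.
\begin{enumerate}
\item No Frobenius quotient of ${\rm vect}\mbox{-}\X$ has a strictly larger essential kernel.
\item Assume that $p_n$ is the largest weight. An essential kernel which is stable under the shift by the canonical element $\vec c$ contains at most $p_n(1+\sum_{i<n}(p_i-1))$ orbits of line bundles under this shift. The kernel above attains the bound.
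\item If $n=3$, every $\vec c$-stable essential kernel is contained in the one above, up to a degree-shift and a permutation of the weights.
\end{enumerate}
\end{alphatheorem}

For $n=3$, the functor is that of \cite[Theorem~A]{CDR}; the three optimality statements are not contained there.

The kernel in Theorem~\ref{thm:A} is governed by a graph, the star with centre $n$. To explain this, let $R$ be the $L$-graded coordinate algebra of a Geigle-Lenzing projective space \cite{HIMO} of dimension $d$ with $n\geq d+2$ weights. We call $\Sigma\subseteq L$ \emph{removable} if the free modules generated in degrees from $\Sigma$ form the essential kernel of a Frobenius quotient of the category $\MCM$ of graded maximal Cohen-Macaulay modules. For a simplicial complex $\Delta$ on $[n]=\{1,\dots,n\}$, let $\Sigma_\Delta$ consist of the elements whose normal form is supported on a face of $\Delta$. We call $\Delta$ a \emph{$d$-forest} if $\dim\Delta\leq d$ and $\widetilde H_d(\Delta;\K)=0$. A maximal $d$-forest is a \emph{$d$-tree}; in characteristic zero these are Kalai's $\mathbb{Q}$-acyclic complexes \cite{Kal}. Our main result is proved in Section~\ref{sec:main}.

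\begin{alphatheorem}\label{thm:B}
The set $\Sigma_\Delta$ is removable if and only if $\Delta$ is a $d$-forest. If $\Delta$ is a $d$-tree, then $\Sigma_\Delta$ is maximal among all removable subsets of $L$, and the target of the Frobenius quotient is the category $\mathcal{S}_\Delta$ of finite-dimensional modules in Definition~\ref{defn:S}.
\end{alphatheorem}

The sets $\Sigma_\Delta$ are $\vec c$-stable. We classify all removable sets with this property; see Theorem~\ref{thm:stable}.

\begin{alphatheorem}\label{thm:C}
A $\vec c$-stable set $\Sigma$ is removable if and only if, for each box $I$, the finite chain complexes $\E^{\pm}(I)$ of Section~\ref{sec:stable} are exact in degrees greater than $d$, and the complex $\E(I)$ is exact whenever $\dim I\geq d+2$.
\end{alphatheorem}

The starting point is a homological criterion which is valid for every subset of $L$; see Theorem~\ref{thm:crit}. For sets which are not $\vec c$-stable we do not turn it into a combinatorial one, and we prove the numerical bound only for $d=1$. The functor in the criterion is the passage to the quotient by a trace submodule. It was used for orders over discrete valuation rings in \cite{JKS,DI}; see \cite{Chen} for an earlier sufficient condition for removability. In place of the iterated factorizations of \cite{CDR}, we use resolutions of monomial ideals \cite{MS}.

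The paper is organized as follows. Section~\ref{sec:trace} contains the criterion. In Section~\ref{sec:stable}, we compute traces by Taylor complexes and obtain Theorem~\ref{thm:C}. Theorem~\ref{thm:B} is proved in Section~\ref{sec:main}. In the last section, we specialize to weighted projective lines and prove Theorem~\ref{thm:A}.

\section{Traces and removable subcategories}\label{sec:trace}

In this section, we fix the notation and characterize removable sets by projective dimensions.

Let $\mathcal{A}$ be a Frobenius category. Following \cite[Section~2]{CDR}, an additive subcategory $\mathcal{F}$ of projective objects is \emph{removable} if $\mathcal{A}\rightarrow\mathcal{A}/[\mathcal{F}]$ takes conflations to kernel-cokernel pairs. The images of the conflations then make $\mathcal{A}/[\mathcal{F}]$ a Frobenius category, with the same stable category as $\mathcal{A}$; see \cite[Theorem~3.6]{DI} and \cite[Lemma~2.7]{CDR}. A \emph{Frobenius quotient} is a functor $\mathcal{A}\rightarrow\mathcal{B}$ inducing an exact equivalence $\mathcal{A}/[\mathcal{F}]\simeq\mathcal{B}$ for such an $\mathcal{F}$. Its \emph{essential kernel} consists of the objects sent to zero.

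Fix a field $\K$ and integers $d\geq1$, $n\geq d+2$ and $p_1,\dots,p_n\geq2$. Let $C=\K[u_0,\dots,u_d]$, and let $\ell_1,\dots,\ell_n\in C$ be linear forms, any $d+1$ of which are linearly independent. Set
$$R=C[x_1,\dots,x_n]/(x_i^{p_i}-\ell_i),\qquad L=\langle\vec x_1,\dots,\vec x_n,\vec c\,\rangle/\langle p_i\vec x_i-\vec c\,\rangle,$$
with $\deg x_i=\vec x_i$ and $\deg u_j=\vec c$. For $m\in\Z^n$, write $\vec m=\sum m_i\vec x_i$. For $\tau\subseteq[n]$, write $e_\tau\in\Z^n$ for its indicator vector and $\vec x_\tau=\sum_{i\in\tau}\vec x_i$. We order $\Z^n$ componentwise and set $\B=\prod_i\{0,\dots,p_i-1\}$. Each $l\in L$ has a unique \emph{normal form} $\sum l_i\vec x_i+k\vec c$ with $(l_i)\in\B$. We have $R_l=\prod x_i^{l_i}\cdot C_k$, and we set $\supp l=\{i\mid l_i\neq0\}$.

All modules are finitely generated and graded. We denote by $\K_l$ the simple module in degree $l$. A module or a bounded complex is \emph{perfect} if it has finite projective dimension over $R$. We use the following standard facts; see \cite{HIMO,AB}.

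The algebra $R$ is the quotient of $Q=\K[x_1,\dots,x_n]$ by a regular sequence of $n-d-1$ linear combinations of the $x_i^{p_i}$. It is Gorenstein of dimension $d+1$, and $\Ext^{d+1}_R(\K_0,R)\simeq\K_\omega$ for $\omega=(n-d-1)\vec c-\vec x_{[n]}$. Any $d+1$ of the $x_i$ form a system of parameters. A module lies in $\MCM$ if and only if it is free over $C$. If $X\in\MCM$ and $N$ is a perfect module, then $\Ext^{>0}_R(X,N)=0=\Tor^R_{>0}(X,N)$. Every module is the quotient of an object of $\MCM$ by a perfect submodule. Finally, a perfect ideal has projective dimension at most $d$, by the Auslander-Buchsbaum formula.

For an ideal $J$ of $R$ or $Q$ and $m\geq 0$, consider the simplicial complex
$$\Gamma_m(J)=\{\tau\subseteq\supp m\mid x^{m-e_\tau}\in J\}.$$
For a monomial ideal $\fa\subseteq Q$, we have $\Tor^Q_j(\fa,\K)_m\simeq\widetilde H_{j-1}(\Gamma_m(\fa);\K)$ by \cite[Theorem~1.34]{MS}.

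\begin{lem}\label{lem:tor}
Let $M$ be an $R$-module and $J\subseteq R$ a homogeneous ideal.
\begin{enumerate}
\item Each degree occurring in $\Tor^R(M,\K)$ is congruent modulo $\Z\vec c$ to a degree occurring in $\Tor^Q(M,\K)$.
\item For $m\in\B$, we have $\Tor_j^R(J,\K)_{\vec m}\simeq\widetilde H_{j-1}(\Gamma_m(J);\K)$.
\end{enumerate}
\end{lem}

\begin{proof}
Tate's resolution \cite{Tate} of $\K$ over $R$ arises from the Koszul complex on $x_1,\dots,x_n$ by adjoining divided power variables of degree $\vec c$. Its tensor product with $M$ is therefore filtered by the Koszul complex of $M$, which computes $\Tor^Q(M,\K)$, and by shifts of it by positive multiples of $\vec c$. This gives (1). For $M=J$, the shifted copies vanish in degree $\vec m$. The Koszul complex in this degree is the augmented chain complex of $\Gamma_m(J)$.
\end{proof}

For $\Sigma\subseteq L$, set $\mathcal{F}_\Sigma={\rm add}\,\{R(-\sigma)\mid\sigma\in\Sigma\}$. The essential kernel of any Frobenius quotient of $\MCM$ has this form. The \emph{trace} $\tr_\Sigma M$ is the submodule of $M$ generated by the components $M_\sigma$ with $\sigma\in\Sigma$. We write $\overline M=M/\tr_\Sigma M$. Let $J_l$ be the ideal generated by the spaces $R_{l-\sigma}$ with $\sigma\in\Sigma$. Then
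\begin{equation}\label{equ:J}
J_l(l)=\tr_{-\Sigma}R(l)\quad\mbox{and}\quad \overline M_l=(M\otimes_RR/J_l)_l.
\end{equation}

\begin{thm}\label{thm:crit}
A set $\Sigma\subseteq L$ is removable if and only if $\tr_\Sigma X$ and $\tr_{-\Sigma}X$ are perfect for all $X\in\MCM$. In this case, the modules isomorphic to some $\overline X$ form an extension-closed subcategory of $\md$, and $X\mapsto\overline X$ is a Frobenius quotient onto it with essential kernel $\mathcal{F}_\Sigma$.
\end{thm}

\begin{proof}
We begin with an observation.

\smallskip
$(*)$ \emph{If $\tr_\Sigma X$ is perfect, then each morphism from $X'\in\MCM$ to $\tr_\Sigma X$ factors through $\mathcal{F}_\Sigma$.}
\smallskip

Indeed, there is an epimorphism $F\rightarrow\tr_\Sigma X$ with $F\in\mathcal{F}_\Sigma$, and $\Ext^1_R(X',-)$ vanishes on its perfect kernel.

Assume that all the traces are perfect. By (\ref{equ:J}), each $R/J_l$ is perfect, so that $X\mapsto\overline X$ is exact on $\MCM$. The map
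$$\Hom(X',X)\longrightarrow\Hom(X',\overline X)=\Hom(\overline{X'},\overline X)$$
is surjective since $\Ext_R^1(X',\tr_\Sigma X)=0$. By $(*)$, its kernel is $[\mathcal{F}_\Sigma](X',X)$. We obtain a full embedding of $\MCM/[\mathcal{F}_\Sigma]$ into $\md$ which takes conflations to short exact sequences. Hence $\Sigma$ is removable.

Consider an exact sequence $0\rightarrow\overline X\rightarrow E\rightarrow\overline Z\rightarrow0$ with $X,Z\in\MCM$. Its pullback to $Z$ lifts to a conflation $X\rightarrow Y\rightarrow Z$, since $\Ext^2_R(Z,\tr_\Sigma X)=0$. The resulting map $Y\rightarrow E$ factors through $\overline Y$, and $\overline Y\simeq E$ by the five lemma. This proves the last statement.

Conversely, assume that $\Sigma$ is removable. So is $-\Sigma$, by the duality $\Hom_R(-,R)$. In the factor category, the morphisms from $R(-l)$ to $X$ form the space $\overline X_l$. Hence $\overline X\rightarrow\overline Y$ is injective for each inflation $X\rightarrow Y$. By (\ref{equ:J}), this gives $\Tor^R_1(Z,R/J_l)_l=0$ for all $Z\in\MCM$. Letting $Z$ run through the shifts of the $(d+1)$-th syzygy of $\K$, we find that $J_l$ is perfect. The same argument applies to $-\Sigma$. Thus $\tr_{\pm\Sigma}P$ is perfect for each free module $P$.

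Now take any $X\in\MCM$, an inflation $X\rightarrow P$ with $P$ free, and an exact sequence $0\rightarrow N\rightarrow X'\stackrel{f}\rightarrow\tr_\Sigma X\rightarrow0$ with $X'\in\MCM$ and $N$ perfect. By $(*)$, the composite $X'\rightarrow X\rightarrow P$ factors through $\mathcal{F}_\Sigma$. Since $X\rightarrow P$ is monic in the factor category, $X'\rightarrow X$ factors through some $F\in\mathcal{F}_\Sigma$. The map $F\rightarrow X$ lands in $\tr_\Sigma X$ and lifts along $f$. It follows that the identity of $X'$ factors through $F\oplus N$. Hence $X'$ is perfect, and so is $\tr_\Sigma X$. The case of $-\Sigma$ is symmetric.
\end{proof}

\section{Monomial ideals and $\vec c$-stable sets}\label{sec:stable}

In this section, we classify the removable sets satisfying $\Sigma+\vec c=\Sigma$. Such a set is determined by its image $\overline\Sigma$ in $L/\Z\vec c=\prod_i\Z/p_i\Z$.

For $l\in L$ and $\sigma\in\overline\Sigma$, let $m(l,\sigma)\in\B$ be the vector of residues of $l-\sigma$. Let $\fa_l\subseteq Q$ be generated by the monomials $x^{m(l,\sigma)}$ with $\sigma\in\overline\Sigma$. Then $J_l=\fa_lR$.

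\begin{lem}\label{lem:mono}
Let $\fa\subseteq Q$ be generated by monomials with exponents in $\B$. Then $\fa R$ is perfect if and only if $\pd_Q\fa\leq d$. In this case, $\Tor^Q_{>0}(X,Q/\fa)=0$ for all $X\in\MCM$.
\end{lem}

\begin{proof}
By Taylor's resolution, $\Tor^Q(\fa,\K)$ lives in multidegrees $m\in\B$. For these we have $\Gamma_m(\fa)=\Gamma_m(\fa R)$. If $\fa R$ is perfect, Lemma~\ref{lem:tor}(2) thus gives $\pd_Q\fa\leq d$.

Conversely, let $F$ be a free resolution of $Q/\fa$ of length at most $d+1$. The module $Q/\fa$ has a finite filtration by shifts of the modules $Q/(x_i\mid i\in\tau)$. Those with $|\tau|\leq d+1$ are Tor-independent of $X$. The remaining ones have finite length after tensoring with $R$. Hence $H_j(X\otimes_QF)$ has finite length for $j>0$. The nonzero terms of $X\otimes_QF$ have depth $d+1$, so these homology groups vanish by the acyclicity lemma \cite{PS}. For $X=R$ we obtain a finite free resolution of $R/\fa R$.
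\end{proof}

For $m\in\B$, set $P_m=\big(R/(x_i^{p_i-m_i}\mid 1\leq i\leq n)\big)(-\vec m)$. This module is one-dimensional in the degrees $\vec v$ with $m\leq v\in\B$, and zero in all other degrees. The space $\Hom(P_m,P_{m'})$ is spanned by an inclusion if $m'\leq m$, and is zero otherwise. A bounded complex with terms in ${\rm add}\,\{P_m\mid m\in\B\}$ is \emph{minimal} if no component of its differential is an isomorphism $P_m\rightarrow P_m$.

\begin{lem}\label{lem:box}
A minimal complex $N$ is perfect if and only if $|\supp m|\leq d+1$ for each $P_m$ occurring in it.
\end{lem}

\begin{proof}
If $\supp m\subseteq W$ with $|W|=d+1$, then $P_m$ is a shift of the quotient of $R$ by the regular sequence $(x_i^{p_i-m_i})_{i\in W}$, since the $\ell_i$ with $i\in W$ span all linear forms. This gives the ``if'' part.

Suppose that some $P_m$ with $|\supp m|\geq d+2$ occurs, and choose such an $m$ maximal. Let $\Phi(-)$ be the part of $-\otimes^{\mathbb L}_R\K$ in the degrees $\vec m+\Z\vec c$. The module $P_{m'}$ is resolved over $Q$ by a Koszul complex. The degrees of its generators have residues obtained from $m'$ by replacing some entries with zero. By Lemma~\ref{lem:tor}(1), $\Phi(P_{m'})=0$ unless $m'\geq m$. The summands of $N$ other than $P_m$ form a subcomplex, which is therefore annihilated by $\Phi$. The quotient has zero differential. So $\Phi(N)$ is a nonempty direct sum of suspensions of $\Phi(P_m)$.

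The Euler characteristic of $P_m\otimes_R^{\mathbb L}\K$ is the quotient of the Hilbert series of $P_m$ and $R$, namely
$$(1-t^{\vec c})^{-(n-d-1)}\prod_{i=1}^n(t^{m_i\vec x_i}-t^{\vec c}).$$
Its part in the degrees $\vec m+\Z\vec c$ is $t^{\vec m}(1-t^{\vec c})^{d+1-|\supp m|}$, which has infinitely many terms. Hence $N$ is not perfect.
\end{proof}

A \emph{box} is an interval $I=[a,b]$ in $\Z^n$ with $b-a\in\B$. Its dimension is $|\supp(b-a)|$. We write $\Sigma\cap I=\{v\in I\mid\vec v\in\Sigma\}$. Consider the chain complex over $\K$ of the full simplex on $\Sigma\cap I$, in which a nonempty subset $U$ has degree $|U|-1$. We define three quotient complexes by their bases, with minima and maxima taken componentwise:
$$\E^-(I):\ \min U=a;\qquad \E^+(I):\ \max U=b;\qquad \E(I):\ \min U=a\mbox{ and }\max U=b.$$
Up to translation by periods, there are only finitely many boxes.

\begin{thm}\label{thm:stable}
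A $\vec c$-stable set $\Sigma$ is removable if and only if the following hold.
\begin{enumerate}
\item For each box $I$ and $j>d$, we have $H_j\E^-(I)=0=H_j\E^+(I)$.
\item For each box $I$ of dimension at least $d+2$, the complex $\E(I)$ is exact.
\end{enumerate}
\end{thm}

\begin{proof}
For a nonempty $U\subseteq\overline\Sigma$, set $m(l,U)=\max_{\sigma\in U}m(l,\sigma)$. Taylor's resolution of $\fa_l$ has a generator of multidegree $m(l,U)$ in homological degree $|U|-1$ for each $U$. For $l=\vec v$ and $m\in\B$, it yields
$$\Tor_j^Q(\fa_l,\K)_m\simeq H_j\E^-([v-m,v]).$$
Replacing $\Sigma$ by $-\Sigma$ exchanges $\E^-$ and $\E^+$. By Lemma~\ref{lem:mono} and (\ref{equ:J}), condition (1) says that $\tr_{\pm\Sigma}P$ is perfect for all free modules $P$. So (1) is necessary, and we assume it from now on. Condition (2) is invariant under $\Sigma\mapsto-\Sigma$. By Theorem~\ref{thm:crit}, it remains to show that (2) holds if and only if $\tr_\Sigma X$ is perfect for all $X\in\MCM$.

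We first assemble the Taylor resolutions into a complex of functors. For a module $M$, define $M^U$ by
$$(M^U)_l=M_{l-\vec m(l,U)}.$$
The algebra $C$ acts as on $M$. On the component of degree $l$, the element $x_i$ acts by its power with exponent $1+m_i(l,U)-m_i(l+\vec x_i,U)\geq0$. The functor $M\mapsto M^U$ is exact on $\md$, and commutes with the shift by $\vec c$ and with the action of $C$. For $U'\subseteq U$, multiplication by $x^{m(l,U)-m(l,U')}$ gives a morphism $M^U\rightarrow M^{U'}$. With simplicial signs we obtain a bounded complex
$$T(M),\qquad T_j(M)=\bigoplus_{|U|=j+1}M^U,$$
and an augmentation $T_0(M)\rightarrow M$. In degree $l$, it agrees with the tensor product of $M$ and the Taylor resolution of $\fa_l$. By Lemma~\ref{lem:mono}, $T(X)$ is a resolution of $\tr_\Sigma X$ for each $X\in\MCM$.

Next, $T(X)$ is perfect for all $X\in\MCM$ if and only if $T(\K_a)$ is perfect for all $a\in L$. One implication holds because $\K_a$ has a finite resolution by objects of $\MCM$. For the other, note that $X/(u_0,\dots,u_d)X$ has finite length and is resolved by $X\otimes_C\Kos(u_0,\dots,u_d)$. Hence $T(X)\otimes_C\Kos(u_0,\dots,u_d)$ is perfect. Its total Tor with $\K$ is the tensor product of $\Tor^R(T(X),\K)$ with an exterior algebra. So $T(X)$ is perfect.

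Finally, we compute $T(\K_a)$. After a shift we may take $a=0$, and we identify $\overline\Sigma$ with $\Sigma\cap\B$. The module $(\K_0)^U$ is nonzero in degree $l$ precisely when $l=\vec m$ with $m\in\B$ and $m(l,U)=m$. The last equality means that $\min U=0$ and $\max U\leq m$. Thus $(\K_0)^U=P_{\max U}$ if $\min U=0$, and $(\K_0)^U=0$ otherwise. The maps between the nonzero ones are the inclusions. Consequently,
$$(T(\K_0)\otimes_R\K)_{\vec m}=\E([0,m]).$$
Splitting off contractible summands, we replace $T(\K_0)$ by a minimal complex. In it, $P_m$ occurs in homological degree $j$ exactly $\dim H_j\E([0,m])$ times. Now Lemma~\ref{lem:box} completes the proof.
\end{proof}

\section{The main result}\label{sec:main}

In this section, we prove Theorem~\ref{thm:B}. Let $\Delta$ be a simplicial complex on $[n]$; it contains the empty set, but need not contain every vertex. Recall that
$$\Sigma_\Delta=\{l\in L\mid\supp l\in\Delta\}=-\Sigma_\Delta.$$
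We abbreviate $\tr_{\Sigma_\Delta}$ and $\mathcal{F}_{\Sigma_\Delta}$ to $\tr_\Delta$ and $\mathcal{F}_\Delta$. A subcomplex of a $d$-forest is a $d$-forest, and a $d$-tree contains all sets with at most $d$ elements.

For $W\subseteq[n]$, the subalgebra $R_W=C[x_i\mid i\in W]$ is the part of $R$ in the degrees supported in $W$, and $R$ is free over it. It is a polynomial algebra if $|W|\leq d+1$. Otherwise it is an algebra of the same kind as $R$, with $|W|$ weights.

\begin{prop}\label{prop:forest}
The set $\Sigma_\Delta$ is removable if and only if $\Delta$ is a $d$-forest. In this case, $\tr_\Delta X$ has a finite resolution by objects of $\mathcal{F}_\Delta$ for each $X\in\MCM$.
\end{prop}

\begin{proof}
Suppose that $\Delta$ has a face $W$ with $d+2$ elements. Inducing a non-free maximal Cohen-Macaulay module from the singular algebra $R_W$ to $R$ gives a non-free $X\in\MCM$ with $\tr_\Delta X=X$. So $\Sigma_\Delta$ is not removable. We may now assume that $\dim\Delta\leq d$.

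Fix $l\in L$ with support $W$. The ideal $\fa_l=\fa_l^\Delta$ is generated by the monomials $\prod_{i\in W\setminus\tau}x_i^{l_i}$ with $\tau\in\Delta$. Its Betti numbers are computed as for Alexander duals \cite{ER}. They occur only in multidegrees $m=\sum_{i\in V}l_ie_i$ with $V\subseteq W$, and
$$\Gamma_m(\fa_l)=\{\tau\subseteq V\mid\tau\cup(W\setminus V)\in\Delta\}.$$
This complex has dimension less than $d$ unless $V=W$, in which case it is the restriction of $\Delta$ to $W$. Hence $\pd_Q\fa_l\leq d$ for all $l$ if and only if $\widetilde H_d(\Delta;\K)=0$. By Lemma~\ref{lem:mono} and Theorem~\ref{thm:crit}, this condition is necessary.

Let $\Delta$ be a $d$-forest. We construct the resolution by induction on the number of faces. Assume first that $\Delta$ is the simplex on $W$. The part $X_W$ of $X$ in the degrees $\Sigma_\Delta$ is maximal Cohen-Macaulay, and hence free, over $R_W$. In each degree, the map $R\otimes_{R_W}X_W\rightarrow X$ is multiplication by a monomial, so it is injective. Its image $\tr_\Delta X$ thus lies in $\mathcal{F}_\Delta$.

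Otherwise, $\Delta=\Delta'\cup\Delta''$ for two proper subcomplexes. From the generators we read off an exact sequence
$$0\longrightarrow\fa_l^{\Delta'\cap\Delta''}\longrightarrow\fa_l^{\Delta'}\oplus\fa_l^{\Delta''}\longrightarrow\fa_l^\Delta\longrightarrow0.$$
By Lemma~\ref{lem:mono}, it remains exact under $X\otimes_Q-$, and $X\otimes_Q\fa=\fa X$ for each of the four ideals. Taking the components of degree $l$ for all $l$, we get an exact sequence
$$0\longrightarrow\tr_{\Delta'\cap\Delta''}X\longrightarrow\tr_{\Delta'}X\oplus\tr_{\Delta''}X\longrightarrow\tr_\Delta X\longrightarrow0.$$
A mapping cone gives the required resolution, and Theorem~\ref{thm:crit} applies.
\end{proof}

We turn to the target of the quotient. For $W\subseteq[n]$, let $\Lambda_W$ be the set of $l\in L$ with $l_i\neq p_i-1$ for all $i\in W$. For $l\in\Lambda_W$, denote by $\Kos^W_l(M)$ the Koszul cochain complex
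$$M_l\longrightarrow\bigoplus_{i\in W}M_{l+\vec x_i}\longrightarrow\cdots\longrightarrow M_{l+\vec x_W},$$
with $M_l$ in cohomological degree zero.

\begin{defn}\label{defn:S}
The category $\mathcal{S}_\Delta$ consists of the finite-dimensional $L$-graded $R$-modules $M$ such that
\begin{enumerate}
\item $M_\sigma=0$ for all $\sigma\in\Sigma_\Delta$;
\item $H^j\Kos_l^W(M)=0$ for all $W\notin\Delta$, $l\in\Lambda_W$ and $j\leq d$.
\end{enumerate}
Its conflations are the short exact sequences.
\end{defn}

It suffices to impose (2) for the minimal non-faces. Indeed, for $W\subseteq W'$ the complex $\Kos_l^{W'}(M)$ is filtered by the complexes $\Kos^W_{l+\vec x_\tau}(M)[-|\tau|]$ with $\tau\subseteq W'\setminus W$.

\begin{thm}\label{thm:main}
Let $\Delta$ be a $d$-forest which contains all sets with at most $d$ elements. Then $X\mapsto X/\tr_\Delta X$ is a Frobenius quotient
$$\MCM\longrightarrow\mathcal{S}_\Delta,$$
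with essential kernel $\mathcal{F}_\Delta$.
\end{thm}

\begin{proof}
By Theorem~\ref{thm:crit} and Proposition~\ref{prop:forest}, we only have to show that the essential image is $\mathcal{S}_\Delta$.

Let $X\in\MCM$. If $|\tau|=d$, multiplication by $\prod_{i\notin\tau}\ell_i$ on any component of $X$ factors through a component whose degree is supported in $\tau$. So it annihilates $\overline X$. These products have no common zero in $\mathbb{P}^d$, and thus $\overline X$ is finite-dimensional.

Let $W\notin\Delta$ and $l\in\Lambda_W$. Each $\sigma\in\Sigma_\Delta$ has $\sigma_i=0$ for some $i\in W$. Then $x_i$ is bijective on all components $R(-\sigma)_{l'}$ with $l'_i\neq p_i-1$, so that $\Kos_l^W(R(-\sigma))$ is exact. By Proposition~\ref{prop:forest}, $\Kos^W_l(\tr_\Delta X)$ is exact. Hence $\Kos_l^W(\overline X)$ and $\Kos^W_l(X)$ have the same cohomology. It vanishes in degrees $j\leq d$, because $|W|\geq d+1$ and $X$ has depth $d+1$. We conclude that $\overline X\in\mathcal{S}_\Delta$.

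Conversely, let $M\in\mathcal{S}_\Delta$. We claim that, for $W\notin\Delta$, the degree-preserving extension groups satisfy
\begin{equation}\label{equ:ext}
\Ext^j(\K_l,M)=0\quad\mbox{for }l\in\Lambda_W\mbox{ and }j\leq d.
\end{equation}
Let $G$ be the Koszul chain complex of $R(-l)$ on $(x_i)_{i\in W}$. Then $\Hom(G,M)=\Kos^W_l(M)$. The Koszul homology of $R_W$ on these elements is an exterior algebra on $|W|-d-1$ generators of degree $\vec c$. Moreover, $R$ has an $R_W$-basis of monomials in the other variables. So the homology of $G$ has finite length and lives in degrees from $\Lambda_W$. The same holds for the kernel $G'$ of $G\rightarrow\K_l$, which lies in non-negative homological degrees. In the derived category we have an exact sequence
$$\Hom(G',M[j-1])\longrightarrow\Ext^j(\K_l,M)\longrightarrow H^j\Kos_l^W(M).$$
The claim follows by induction on $j$.

The functor $(-)^\vee=\Ext_R^{d+1}(-,R)$ is a duality on modules of finite length, and $(\K_{-\sigma})^\vee=\K_{\sigma+\omega}$. Let $F$ be the minimal free resolution of $M^\vee$, and let $Y\in\MCM$ be its $(d+1)$-th syzygy. Applying $(-)^*=\Hom_R(-,R)$ gives an exact sequence
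$$0\longrightarrow F_0^*\longrightarrow\cdots\longrightarrow F_d^*\longrightarrow Y^*\longrightarrow M\longrightarrow0.$$
The multiplicity of $R(-\sigma)$ in $F_d^*$ is the dimension of
$$\Ext^d(M^\vee,\K_{-\sigma})\simeq\Ext^d(\K_{\sigma+\omega},M).$$
If $W=\supp\sigma\notin\Delta$, then $\sigma+\omega\in\Lambda_W$, and this space vanishes by (\ref{equ:ext}). Thus $F_d^*\in\mathcal{F}_\Delta$, and its image lies in $\tr_\Delta Y^*$. The reverse inclusion holds because $M$ vanishes on $\Sigma_\Delta$. Hence $M\simeq\overline{Y^*}$.
\end{proof}

In the next result, the larger set is not assumed to be $\vec c$-stable.

\begin{thm}\label{thm:max}
Let $\Delta$ be a $d$-tree. Then no subset of $L$ strictly containing $\Sigma_\Delta$ is removable.
\end{thm}

\begin{proof}
Let $\Sigma'\supseteq\Sigma_\Delta$ be removable. We first show that $|\supp l|\leq d+1$ for all $l\in\Sigma'$. Suppose that $l=\vec m+k\vec c\in\Sigma'$ with $m\in\B$ and $|\supp m|\geq d+2$. The module $M=P_m(-k\vec c)$ vanishes on $\Sigma_\Delta$. Each complex $\Kos^W_{l'}(M)$ is a tensor product of $|W|$ injective linear maps and a vector space. Its cohomology is therefore concentrated in degree $|W|$, which exceeds $d$ if $W\notin\Delta$. So $M\in\mathcal{S}_\Delta$, and $M\simeq X/\tr_\Delta X$ for some $X\in\MCM$. Since $M$ is generated in degree $l$, the module $X$ equals $\tr_{\Sigma'}X$ and is perfect. Then $M$ is perfect, contrary to Lemma~\ref{lem:box}.

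Now suppose that $l\in\Sigma'$ has support $W\notin\Delta$. Define $m\in\B$ by $m_i=p_i-l_i$ for $i\in W$ and $m_i=1$ otherwise. Set $a=l-\vec x_{[n]\setminus W}$. For $0\leq v\leq m$, we have
$$\supp(a+\vec v)=\{i\mid v_i<m_i\}.$$
Consider the perfect ideal $J=(\tr_{\Sigma'}R(-a))(a)$. A set $\tau$ belongs to $\Gamma_m(J)$ if and only if $a+\vec v\in\Sigma'$ for some $0\leq v\leq m-e_\tau$. By the first paragraph, $\dim\Gamma_m(J)\leq d$. The choice $v=m-e_\tau$ shows that $\Delta\subseteq\Gamma_m(J)$, and the choice $v=e_{[n]\setminus W}$ shows that $W\in\Gamma_m(J)$. Since $\Delta$ is a maximal $d$-forest, $\widetilde H_d(\Gamma_m(J);\K)\neq0$. Lemma~\ref{lem:tor}(2) gives $\Tor^R_{d+1}(J,\K)\neq0$, which is impossible for a perfect ideal.
\end{proof}

\begin{exm}\label{exm:cone}
The cone $\Delta=\{\tau\mid|\tau\setminus\{n\}|\leq d\}$ is a $d$-tree. Its minimal non-faces are the $(d+1)$-subsets of $[n-1]$.

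Let $n=d+2$, so that $R$ is a Brieskorn-Pham singularity. Then $\mathcal{S}_\Delta$ consists of the $(p_1-1)\times\cdots\times(p_{d+1}-1)$-grids of finite-dimensional graded $\K[z]/(z^{p_n})$-modules with the following property: after padding the lower boundary with zeros, the total complex of each unit cube is exact except at its last term. For $d=1$, this is $\mathcal{S}^\Z_{p_1-1,p_2-1}(p_3)$. For $d=2$, the kernel is a shift of the subcategory of fading line bundles in \cite{Weng}.
\end{exm}

\begin{exm}
Removability depends on the characteristic. Let $d=2$ and $n=6$, and let $\Delta$ be the six-vertex triangulation of the real projective plane. Then $\Sigma_\Delta$ is removable if and only if ${\rm char}\,\K\neq2$.
\end{exm}

\section{Flags and weighted projective lines}\label{sec:WPL}

In this section, we take $d=1$ and prove Theorem~\ref{thm:A}. Sheafification is an equivalence $\MCM\simeq{\rm vect}\mbox{-}\X$ sending $R(l)$ to $\mathcal{O}(l)$; see \cite[Section~5]{GL}. The exact structure on ${\rm vect}\mbox{-}\X$ is transported along it, as in \cite{KLM1,CDR}.

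The $1$-trees are the spanning trees of the complete graph on $[n]$. So Theorem~\ref{thm:B} provides $n^{n-2}$ maximal Frobenius quotients, whose targets are all stably equivalent. We make the target explicit for the star.

Set $\B'=\prod_{i<n}\{0,\dots,p_i-1\}$, with largest element $b$. For a module $M$ and $a\in\B'$, write $M^a=\bigoplus_{k\in\Z}M_{\vec a+k\vec x_n}$. This is a graded module over $S=\K[\ell_1,x_n]$. For $X\in\MCM$, let $V$ be the cokernel of the map
$$\bigoplus_{i<n}X^{b_ie_i}\longrightarrow X^b$$
given by monomials. Let $V_i^j$ be the image of $X^{b-(b_i-j)e_i}$ in $V$.

\begin{thm}\label{thm:flag}
The assignment $X\mapsto(V;V_i^j)$ is a Frobenius quotient ${\rm vect}\mbox{-}\X\rightarrow{\rm Fl}(\X)$. Its essential kernel is the one displayed in Theorem~\ref{thm:A}, and no Frobenius quotient has a strictly larger one.
\end{thm}

\begin{proof}
Let $\Delta$ be the star with centre $n$. Then $V=\overline X^{\,b}$, and $\mathcal{F}_\Delta$ is the displayed subcategory. By Theorems~\ref{thm:main} and~\ref{thm:max}, it suffices to identify $\mathcal{S}_\Delta$ with ${\rm Fl}(\X)$.

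A finite-dimensional module $M$ lies in $\mathcal{S}_\Delta$ if and only if $M^a=0$ whenever $|\supp a|\leq1$, and the sequence
$$0\longrightarrow M^a\longrightarrow M^{a+e_i}\oplus M^{a+e_j}\longrightarrow M^{a+e_i+e_j}$$
is exact whenever $i\neq j$ and $a,a+e_i+e_j\in\B'$. For such a module, $x_j$ identifies the kernels of $x_i$ on $M^a$ and on $M^{a+e_j}$. So the kernel of $x_i\colon M^a\rightarrow M^{a+e_i}$ is isomorphic to a submodule of $M^{a_ie_i}=0$. We may thus regard every $M^a$ as a submodule of $V=M^b$. Set $V_i^j=M^{b-(b_i-j)e_i}$. The exact sequences say that $M^a=M^{a+e_i}\cap M^{a+e_j}$, and descending induction gives
\begin{equation}\label{equ:cap}
M^a=\bigcap_{i<n}V_i^{a_i}.
\end{equation}
If $a_i=b_i$, the relation $x_i^{p_i}=\ell_i$ forces the map $x_i\colon M^a\rightarrow M^{a-b_ie_i}(p_n)$ to be multiplication by $\ell_i$. In particular, $\ell_iV\subseteq V_i^0$. The vanishing of $M^a$ for $|\supp a|\leq1$ means that any $n-2$ of the $V_i^0$ intersect in zero.

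Conversely, for an object of ${\rm Fl}(\X)$, formula (\ref{equ:cap}) defines an object of $\mathcal{S}_\Delta$. Here, $x_i$ acts on $M^a$ by the inclusion if $a_i<b_i$, and by $\ell_i$ otherwise. The two constructions are functorial and mutually quasi-inverse, and they match the conflations.
\end{proof}

\begin{exm}
For the tubular type $(2,2,2,2)$, we have $S=\K[u,z]$ with $\deg u=2$ and $\deg z=1$. The target consists of the finite-dimensional graded $S$-modules $V$ with three graded submodules $V_i\supseteq\ell_iV$ which pairwise intersect in zero.
\end{exm}

It remains to prove statements (2) and (3) of Theorem~\ref{thm:A}. From now on, all sets are $\vec c$-stable, and we identify them with their images in $\prod_i\Z/p_i\Z$. We use the functors of weight reduction and insertion from \cite[Section~9]{GL2}; see also \cite{Ruan}.

\begin{lem}\label{lem:merge}
Let $\rho$ identify two adjacent residues in the $i$-th factor, so that $p_i$ is replaced by $p_i-1$. If $p_i=2$, assume that $n\geq4$ and drop the $i$-th factor. If $\Sigma$ is removable, then $\rho(\Sigma)$ is removable for the new weights.
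\end{lem}

\begin{proof}
Denote the new algebra and group by $R'$ and $L'$. After a shift, the two residues are $p_i-2$ and $p_i-1$. Lift $\rho$ to the map $L\rightarrow L'$ which replaces $l_i$ by $\min(l_i,p_i-2)$ in normal forms. Let $s$ be the section of $\rho$ whose values have $i$-th coefficient different from $p_i-2$. For an $R'$-module $X'$ and an $R$-module $Y$, set
$$(\rho^*X')_l=X'_{\rho(l)}\quad\mbox{and}\quad(s^*Y)_{l'}=Y_{s(l')}.$$
In both cases the $i$-th variable acts by the power of the old one which has the appropriate degree. These functors are exact and preserve freeness over $C$, and $s^*\rho^*$ is the identity. A comparison of normal forms gives $s^*R(-l)\simeq R'(-\rho(l))$. So $s^*$ preserves perfect modules.

The submodule $s^*(\tr_\Sigma\rho^*X')$ of $X'$ is a quotient of an object of $\mathcal{F}_{\rho(\Sigma)}$, and it contains $X'_{\rho(\sigma)}$ for all $\sigma\in\Sigma$. Hence it equals $\tr_{\rho(\Sigma)}X'$, which is therefore perfect if $X'$ is maximal Cohen-Macaulay. The same applies to $-\Sigma$, with the negatives of the two residues. We conclude by Theorem~\ref{thm:crit}.
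\end{proof}

We say that two indices $i\neq j$ are \emph{nested} for $\Sigma$ if there are residues $\alpha,\beta$ such that each $\sigma\in\Sigma$ satisfies $\sigma_i=\alpha$ or $\sigma_j=\beta$. Otherwise they \emph{cross}. The following result is statement (3) of Theorem~\ref{thm:A}.

\begin{prop}\label{prop:three}
If $n=3$ and $\Sigma$ is removable, then two of the indices are nested.
\end{prop}

\begin{proof}
For a subset $A$ of a finite product, set $\varepsilon(A)=\sum_W(-1)^{|W|}|{\rm pr}_WA|$, where $W$ runs through all sets of factors, including the empty one. By inclusion-exclusion, $\varepsilon(A)$ is the sum of $(-1)^{|U|-1}$ over the subsets $U\subseteq A$ on which no coordinate is constant. For $A=\Sigma\cap I$, this is the sum of the Euler characteristics of the complexes $\E(I')$, taken over the three-dimensional boxes $I'\subseteq I$. So Theorem~\ref{thm:stable} gives
\begin{equation}\label{equ:euler}
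\varepsilon(\Sigma\cap I)=0\quad\mbox{for each box }I.
\end{equation}

We use induction on $p_1+p_2+p_3$. Let the weights be $(2,2,2)$. By (\ref{equ:euler}), some vertex $l$ of the cube is not in $\Sigma$. Its three neighbours do not all lie in $\Sigma$, since otherwise $\fa_l=(x_1,x_2,x_3)$ would have projective dimension two. So $\Sigma$ misses an edge, and the two coordinates which are constant on this edge are nested.

Now assume that $p_3\geq3$, say, and suppose that no pair is nested. Write $\Sigma_z\subseteq\Z/p_1\Z\times\Z/p_2\Z$ for the level of $\Sigma$ at $z\in\Z/p_3\Z$, and set $\Pi=\bigcup_z\Sigma_z$. Identify the residues $z+1$ and $z+2$. By Lemma~\ref{lem:merge} and induction, the new set has a nested pair. This pair must involve the third index, with the merged residue, since otherwise it would be nested for $\Sigma$. Hence one coordinate is constant on $\Sigma_z$. It follows that $\varepsilon(\Sigma_z\cap I')=0$ for all $z$ and all boxes $I'$ in the first two factors. By (\ref{equ:euler}),
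$$0=\varepsilon(\Sigma\cap(I'\times\Z/p_3\Z))=\varepsilon(\Pi\cap I')-\sum_z\varepsilon(\Sigma_z\cap I')=\varepsilon(\Pi\cap I').$$

Regard $\Pi$ as the edge set of a bipartite graph without isolated vertices. The equality $\varepsilon(\Pi)=0$ says that the graph has one more vertex than it has edges. The complement of a single residue is an interval modulo $p_i$. So the same count holds after we delete any vertex together with the neighbours that become isolated. Here some edges remain, because the indices $1$ and $2$ are not nested. Comparing the two counts, we see that every vertex has exactly one neighbour which is not a leaf. Therefore each connected component is an edge with leaves attached to its two ends. By the first count there is only one component. Thus $1$ and $2$ are nested, a contradiction.
\end{proof}

\begin{thm}\label{thm:bound}
Let $\Sigma\subseteq\prod_i\Z/p_i\Z$ be removable. Then the crossing pairs are the edges of a forest on $[n]$. If $p_n$ is the largest weight, then
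$$|\Sigma|\leq p_n\Big(1+\sum_{i<n}(p_i-1)\Big),$$
and equality holds for the star with centre $n$.
\end{thm}

\begin{proof}
By Lemma~\ref{lem:merge}, the projection of $\Sigma$ to any three or more factors is removable. So the graph of crossing pairs has no triangle, by Proposition~\ref{prop:three}. Suppose that it has an induced cycle of length at least four. After a projection, we may assume that the whole graph is this cycle.

For non-adjacent $i$ and $j$, choose $\alpha_{ij}$ and $\alpha_{ji}$ such that each $\sigma\in\Sigma$ satisfies $\sigma_i=\alpha_{ij}$ or $\sigma_j=\alpha_{ji}$. Let $j$ and $k$ be adjacent to each other but not to $i$. If $\alpha_{ij}\neq\alpha_{ik}$, then each $\sigma$ satisfies $\sigma_j=\alpha_{ji}$ or $\sigma_k=\alpha_{ki}$, although $j$ and $k$ cross. Since the non-neighbours of $i$ form a path, $\alpha_i=\alpha_{ij}$ is independent of $j$.

Using Lemma~\ref{lem:merge}, collapse the $i$-th factor to $\Z/2\Z$, sending $\alpha_i$ to $0$ and all other residues to $1$. The supports of the elements of the resulting removable set are faces of the cycle. Every edge occurs, since its ends cross. For $m=(1,\dots,1)$, the complex $\Gamma_m(\fa_{\vec m})$ is then the cycle itself. So $\pd_Q\fa_{\vec m}\geq2$, which contradicts Lemma~\ref{lem:mono} and Theorem~\ref{thm:crit}. Hence the graph is a forest.

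We finish by a dimension count, as in the algebraic proof of the Sauer-Shelah lemma. We may assume that $\Sigma$ is nonempty. Let $D_i$ be the space of functions $\Sigma\rightarrow\K$ which depend only on $\sigma_i$. The product $D_1\cdots D_n$ is the space of all functions. If $i$ and $j$ are nested with residues $\alpha$ and $\beta$, then the indicator functions of $\sigma_i=\alpha'$ and $\sigma_j=\beta'$ have product zero for $\alpha'\neq\alpha$ and $\beta'\neq\beta$. Thus $D_iD_j=D_i+D_j$. It follows that the space of all functions is spanned by the $D_i$ and by the products $D_iD_j$ over the crossing pairs. Therefore
$$|\Sigma|\leq1+\sum_i(p_i-1)+\sum_{\{i,j\}\ {\rm crossing}}(p_i-1)(p_j-1).$$
Choose a root in each component of the forest, with $n$ among the roots. Each edge joins a vertex $i<n$ to its parent, and contributes at most $(p_i-1)(p_n-1)$. Summing gives the bound. For the star with centre $n$, the set $\Sigma_\Delta$ has exactly this many elements.
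\end{proof}

\end{document}
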